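# From Four Thirds to Inapproximability: Thresholds for Tours That Visit Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tour δ-covers a continuous graph exactly if it meets every ball of radius δ. The problem δ-Tour of Frei, Ghazy, Hartmann, Hörsch, and Marx is thus a traveling salesman problem in which one point of each *group* must be visited. For groups of size at most $f$, rounding the subtour relaxation gives ratio $3f/2$, while the Unique Games Conjecture (UGC) excludes ratios below $f$. We show that the parity obstruction behind the four-thirds conjecture is an obstacle for every algorithm.

1. Under UGC, no ratio below $4f/3$ is possible, even in the Euclidean plane and in unweighted graphs of treewidth 2. For $f\ge3$, every ratio below $4(f-1)/3$ is NP-hard.
2. In planar graphs, we give an algorithm whose ratio is optimal under UGC. The threshold is exactly $4f/3$ for treewidth 2. If the four-thirds conjecture holds, it is also $4f/3$ in planar graphs and in the plane.
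3. In general graphs, the threshold is exactly $4f/3$ for a group version of the postman problem, and exactly 3 for $s$–$t$ walks with groups of size two.
4. If δ is part of the input, δ-Tour has no $\log^{2-\varepsilon}n$-approximation unless NP has quasi-polynomial Las Vegas algorithms.

## 1 Introduction

The problem δ-Tour asks for a shortest tour that passes within distance δ of every point on every edge of a graph [11, 12]. It combines two decisions: which points to visit, and how to route a tour through them. The same two decisions make up the group traveling salesman problem, also known as generalized or one-of-a-set TSP. There, we are given vertex sets called groups, and the tour must visit at least one vertex of each. We write $f$-GroupTour for the case of groups of size at most $f$.

The standard algorithm pays for the two decisions separately. It loses a factor $f$ by keeping every vertex that a linear program visits to an extent of at least $1/f$. It then loses a factor $3/2$ by running the algorithm of Christofides and Serdyukov.

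**Theorem 1.1 (Threshold Rounding [23]).** *The problem $f$-GroupTour admits a $3f/2$-approximation algorithm.*

The second factor is governed by the integrality gap $\gamma$ of the subtour relaxation. It is known that $4/3\le\gamma<3/2$, with only a minute improvement over $3/2$ [16, 24]. The *four-thirds conjecture* states that $\gamma=4/3$; see [13].

On the hardness side, the factor $f$ is unavoidable under UGC, since $f$-GroupTour on a star is vertex cover in $f$-uniform hypergraphs [18]. Known lower bounds for the routing decision are of a different order. They lie close to 1, like the bound $123/122$ for metric TSP [17], or are not explicit, like the APX-hardness results of [12]. One might therefore suspect that the second factor reflects a weakness of the linear program, particularly on instances where TSP itself is easy. We show that it does not.

**Our Results.** We say that a problem has *threshold* $\alpha$ if, for every $\varepsilon>0$, it has a polynomial-time $(\alpha+\varepsilon)$-approximation algorithm and is UG-hard to approximate within $\alpha-\varepsilon$.

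**Theorem 1.2 (Four-Thirds Hardness).** *For all $f\ge2$ and $\varepsilon>0$, the problem $f$-GroupTour is UG-hard to approximate within $4f/3-\varepsilon$. For $f\ge3$, it is NP-hard to approximate within $4(f-1)/3-\varepsilon$. Both statements hold in unweighted graphs of treewidth 2, and both hold for points in the Euclidean plane.*

For pairs of points in the plane, which were known to be APX-hard [8], the bound is $8/3$. Theorem 1.1 gives ratio 3.

For planar graphs, we obtain an optimal algorithm without knowing the value of $\gamma$. Its ratio is a constant $\rho_f$, defined in Section 2, that compares a tour through all terminals with a random tour visiting each terminal with probability at least $1/f$.

**Theorem 1.3 (Planar Thresholds).** *Let $f\ge2$.*

1. *On planar graphs, $f$-GroupTour has threshold $\rho_f(\mathrm{planar})$, and $4f/3\le\rho_f(\mathrm{planar})\le\gamma f$.*
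2. *On graphs of treewidth at most 2, it has threshold $4f/3$.*
3. *If the four-thirds conjecture holds, it has threshold $4f/3$ both on planar graphs and in the Euclidean plane.*

Part 3 needs the conjecture only as an existence statement, not as an algorithm.

Two neighboring problems can be settled in general graphs. In $f$-GroupPostman, the groups consist of edges, and we look for a collection of closed walks that traverses an edge of each group. In $f$-GroupPath, the closed walk of $f$-GroupTour is replaced by an $s$–$t$ walk.

**Theorem 1.4 (Postmen and Paths).** *For every $f\ge2$, the problem $f$-GroupPostman has threshold $4f/3$. The problem 2-GroupPath has threshold 3.*

Finally, we return to δ-Tour with δ being part of the input. Frei et al. give an $O(\log^3 n)$-approximation [11] and exclude ratio $o(\log n)$ [12]. For fixed δ, they achieve ratio $O(\log n)$. This cannot be extended to variable δ.

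**Theorem 1.5 (Variable Covering Range).** *Let $\varepsilon>0$. If δ is part of the input, then δ-Tour has no polynomial-time $\log^{2-\varepsilon}n$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\operatorname{polylog}n})$.*

These results leave the central questions on ordinary TSP open. We improve neither its approximation ratio nor its inapproximability, and we do not decide the four-thirds conjecture. Theorem 1.2 also makes no claim about δ-Tour for a fixed δ.

**Related Techniques.** Turning a fractional solution into a hardness proof by means of long codes is an established idea, due in its general form to Raghavendra [22]. The closest instances are the theorems of Kumar, Manokaran, Tulsiani, and Vishnoi [19] on monotone covering problems and of Ene, Vondrák, and Wu [10] on minimization CSPs. Our Lemma 4.1 is in their spirit, and it takes its soundness directly from the vertex cover reductions in [7, 18]. The graphs that we feed into it are the classical gap examples for tours and paths. What we use about them is that their fractional solutions, once scaled down, are distributions over genuine tours.

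Section 2 collects definitions and tools, and Section 3 outlines the arguments. Section 4 proves the lower bounds and Section 5 the matching upper bounds.

## 2 Formal Definitions and Preliminaries

**General Definitions.** Graphs are undirected and connected, with nonnegative rational edge lengths $c$. For a vertex set $S$, let $\partial S$ be the set of edges leaving $S$. For a vector $z$ on the edges, we write $z(F)=\sum_{e\in F}z_e$ and $c(z)=\sum_e c_ez_e$. For a multiset $F$ of edges, $\operatorname{odd}(F)$ is its set of odd-degree vertices. A *$T$-join* is an edge set $J$ with $\operatorname{odd}(J)=T$.

The length of a shortest closed walk visiting a vertex set $U$ is denoted by $\operatorname{tsp}(U)$. A vector $z\ge0$ is *feasible for $U$* if $z(\partial S)\ge2$ whenever $S$ separates two vertices of $U$. A problem is *UG-hard* if it is NP-hard under the Unique Games Conjecture.

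**Problem Related Definitions.** The integer $f$ is a constant throughout.

> **$f$-GroupTour**
> *Instance:* A graph, a root $r$, and a family $\mathcal G$ of nonempty vertex sets of size at most $f$.
> *Solution:* A closed walk from $r$ that visits a vertex of every group.
> *Goal:* Minimize the length of the walk.

The root is immaterial: it is a group of size one, and an unrooted instance can be solved by trying each vertex of one group as the root. In the Euclidean version, the vertices are rational points of the plane with their Euclidean distances.

In **$f$-GroupPath**, we are given vertices $s$ and $t$ instead of $r$, and a solution is an $s$–$t$ walk. In **$f$-GroupPostman**, each group consists of at most $f$ edges. A solution is a multiset $F$ of edges with $\operatorname{odd}(F)=\emptyset$ that contains an edge of every group. It need not be connected.

For δ-Tour we use the model of [11, 12]. Each edge is a unit interval. A tour is a closed walk that may turn around inside edges, and it is a *δ-tour* if every point of every edge is within distance δ of it.

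For a graph class $\mathcal C$, define
$$\rho_f(\mathcal C)=\sup\frac{\operatorname{tsp}(U)}{\mathbb E[c(W)]}.$$
The supremum ranges over graphs in $\mathcal C$ with arbitrary lengths, vertex sets $U\ni r$ with $\operatorname{tsp}(U)>0$, and random closed walks $W$ from $r$ that visit each vertex of $U$ with probability at least $1/f$.

**Hardness of Vertex Cover.** A *long-code hypergraph of bias $q$* is built on a finite set $X$ with a positive rational probability distribution $w$. Each $x\in X$ has a label set $R_x$. The vertices are the pairs $(x,A)$ with $A\subseteq R_x$, and such a vertex has weight
$$w(x)\,q^{|A|}(1-q)^{|R_x\setminus A|}.$$

The following theorem records the completeness and soundness proved by Khot and Regev [18] and by Dinur, Guruswami, Khot, and Regev [7]. Both papers describe the independent set instead of the cover, so our sets $A$ are the complements of theirs.

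**Theorem 2.1 ([7, 18]).** *Let $\varphi=f\ge2$, or let $\varphi=f-1\ge2$. Fix a rational $q>1/\varphi$ sufficiently close to $1/\varphi$, and fix $\zeta>0$. Consider long-code hypergraphs of bias $q$ whose hyperedges have size at most $f$ and whose label sets have size bounded by a suitable constant. It is UG-hard if $\varphi=f$, and NP-hard if $\varphi=f-1$, to distinguish the following cases.*

- *Yes: There are $X_0\subseteq X$ with $w(X_0)\ge1-\zeta$ and labels $\ell(x)\in R_x$ for $x\in X_0$ such that the set $\{(x,A): x\notin X_0\text{ or }\ell(x)\in A\}$ meets every hyperedge.*
- *No: Every vertex set that contains no hyperedge has weight at most $\zeta$.*

**Polyhedral and Algorithmic Tools.** We use the following known results.

**Proposition 2.2 ([9]).** *Let $|T|$ be even. If $p\ge0$ satisfies $p(\partial S)\ge1$ whenever $|S\cap T|$ is odd, then there is a $T$-join of length at most $c(p)$. A shortest $T$-join can be found in polynomial time.*

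**Proposition 2.3 ([14]).** *If $z$ is feasible for $U$, then the subtour relaxation of the shortest-path metric on $U$ has value at most $c(z)$. In particular, $\operatorname{tsp}(U)\le\gamma\,c(z)$, and a minimum spanning tree of this metric has length at most $c(z)$.*

**Proposition 2.4 ([6]).** *In a series-parallel multigraph, every vector $z$ with $0\le z\le1$ that is feasible for $U$ is a convex combination of edge sets in which any two vertices of $U$ are joined by two edge-disjoint paths.*

In *prize-collecting TSP*, one minimizes the length of a closed walk from $r$ plus the total penalty of the vertices that it misses.

**Proposition 2.5 ([1, 4, 20]).** *Prize-collecting TSP in planar graphs admits a PTAS, and so does TSP in the Euclidean plane.*

With large penalties, the first scheme approximates $\operatorname{tsp}(U)$ in planar graphs.

## 3 Overview of Results

### 3.1 Inapproximability Results

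Consider three internally disjoint paths of length $k$ with common ends. A closed walk can visit any two of them at cost $2k$, but visiting all three costs about $4k$. Choose a random pair of paths with probability $3/(2f)$, and stay at the root otherwise. Then every vertex is visited with probability $1/f$, and the expected cost is $3k/f$. The ratio between the two costs tends to $4f/3$.

Our reduction takes many copies of this graph and names their vertices after the vertices of a long-code hypergraph. The groups force the completely visited names to form a vertex cover. In a no-instance, this means that almost every copy is visited entirely. In a yes-instance, a $1/f$ fraction of the vertices suffices.

The essential point is that the names within one copy are correlated, coordinate by coordinate, according to the random tour above. The cover given by Theorem 2.1 then selects either two paths or none in almost every copy. This argument works for any monotone cost function (Lemma 4.1).

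In the plane, copies must be connected at negligible cost. We therefore replace the three paths by a large piece of the honeycomb lattice, whose total length far exceeds its diameter.

### 3.2 Matching Algorithms

In a planar graph, we use the approximation scheme for prize-collecting TSP to compute a random tour that visits, in expectation, about one vertex of each group or more. The vertices visited with probability about $1/f$ or more meet all groups. By the definition of $\rho_f$, a short tour through all of them exists, and the same scheme finds one. For postmen and paths, threshold rounding followed by a parity correction is already optimal.

## 4 Inapproximability Results

### 4.1 From Random Solutions to Hardness

A *gadget* is a finite set $U$ of *items* together with a nonnegative, monotone cost function $\tau$ on the subsets of $U$.

An *instance over the gadget* consists of $N$ disjoint copies of $U$ and a family of groups. Each group contains at most $f$ items, possibly from different copies. A *selection* chooses a subset $S_j$ of every copy $j$ and has cost $\sum_j\tau(S_j)$. It is *feasible* if it contains an item of each group.

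**Lemma 4.1.** *Let $\varphi$ be as in Theorem 2.1. Let $(U,\tau)$ be a gadget, and let $\mu$ be a rational distribution on subsets $\Pi\subseteq U$ with $\Pr[u\in\Pi]\ge1/\varphi$ for all $u\in U$. Put $a=\mathbb E_\mu[\tau(\Pi)]$ and $b=\tau(U)$.*

*For every $\varepsilon>0$, it is UG-hard if $\varphi=f$, and NP-hard if $\varphi=f-1$, to distinguish instances over the gadget in which*

1. *some feasible selection costs at most $(a+\varepsilon)N$, from those in which*
2. *every feasible selection costs at least $(b-\varepsilon)N$.*

*Proof.* Let $\theta>0$ be a small rational, to be fixed at the end, and let $q=\theta+(1-\theta)/\varphi$.

We first modify $\mu$. Output $U$ with probability $\theta$ and a sample of $\mu$ otherwise. Each item now appears with probability at least $q$. Next, delete every item independently, with its deletion probability chosen so that it appears with probability exactly $q$. Call the resulting distribution $\nu$. As $\tau$ is monotone,
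$$\mathbb E_\nu[\tau(\Pi)]\le a+\theta b.$$

Take a hypergraph from Theorem 2.1 with bias $q$ and $\zeta=\theta$. A *type* is a pair $\big(x,(\Pi_i)_{i\in R_x}\big)$ with $x\in X$ and $\Pi_i\subseteq U$. We draw a random type by choosing $x$ according to $w$ and then all sets $\Pi_i$ independently according to $\nu$.

Let $M$ be the number of types of positive probability. It is polynomial, since $U$ and the label sets have constant size. Put $N_0=\lceil M/\theta\rceil$. For every type of probability $p>0$, create $\lceil pN_0\rceil$ copies of $U$. The total number $N$ of copies satisfies
$$N_0\le N\le N_0+M\le(1+\theta)N_0.$$

In a copy of type $\big(x,(\Pi_i)\big)$, the item $u$ receives the *name*
$$\big(x,\ \{i\in R_x: u\in\Pi_i\}\big),$$
which is a vertex of the hypergraph. For every hyperedge, and every way of picking one item with each of the names in that hyperedge, we create a group consisting of the picked items. There are polynomially many groups, each of size at most $f$.

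The events $u\in\Pi_i$ for $i\in R_x$ are independent and have probability $q$. This gives the following property.

> (∗) For each fixed $u\in U$, the name of $u$ in a random type is distributed according to the vertex weights.

In particular, every vertex of the hypergraph is the name of some item.

Suppose first that the hypergraph is a yes-instance. In a copy of type $\big(x,(\Pi_i)\big)$, select $\Pi_{\ell(x)}$ if $x\in X_0$, and select $U$ otherwise. An item named $(x,A)$ is then selected exactly if $x\notin X_0$ or $\ell(x)\in A$. These names meet every hyperedge, so the selection is feasible.

For every $x\in X_0$, the set $\Pi_{\ell(x)}$ has distribution $\nu$. Hence the expected cost of a random type is at most $a+2\theta b$. Rounding up the numbers of copies adds at most $Mb$. The total cost is therefore at most
$$N_0(a+2\theta b)+Mb\le N(a+3\theta b).$$

Now suppose that the hypergraph is a no-instance, and consider any feasible selection. Let $I$ be the set of names of the unselected items. If $I$ contained a hyperedge, then one unselected item for each of its names would form a group missed by the selection. Thus $I$ contains no hyperedge, and its weight is at most $\theta$.

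By (∗) and the union bound, a random type uses a name from $I$ with probability at most $|U|\theta$. In every copy of any other type, all items are selected. The cost is therefore at least
$$N_0\,(1-|U|\theta)\,b\ \ge\ N\,\frac{1-|U|\theta}{1+\theta}\,b.$$

Both bounds are as required once $\theta$ is small enough. ∎

### 4.2 Hardness in Graphs of Treewidth 2

We first specialize the lemma to closed walks. Let $H$ be a graph with a root $r$, and let $U\subseteq V(H)$. Define $\tau(S)=\operatorname{tsp}(S\cup\{r\})$ for $S\subseteq U$.

Given an instance over this gadget, take $N$ copies of $H$ and identify their roots. A closed walk from $r$ splits at $r$ into closed walks in the individual copies, and such walks can conversely be concatenated. The resulting instance of $f$-GroupTour thus has the same optimum as the instance over the gadget.

**Corollary 4.2.** *Let $\mathcal C$ be a class of graphs that is closed under gluing two members at one vertex. For every $\varepsilon>0$, the problem $f$-GroupTour on $\mathcal C$ is UG-hard to approximate within $\rho_f(\mathcal C)-\varepsilon$. For $f\ge3$, it is NP-hard to approximate within $\rho_{f-1}(\mathcal C)-\varepsilon$.*

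*Proof.* Take a graph, a terminal set $U$, and a random walk $W$ that nearly attain the supremum. The set $\Pi=U\cap V(W)$ satisfies $\tau(\Pi)\le c(W)$. We may assume that the distribution of $\Pi$ is rational, since minimizing $\mathbb E[\tau(\Pi)]$ subject to the lower bounds on the marginals is a rational linear program. Now apply Lemma 4.1. ∎

For $k\ge2$, let $\Theta_k$ consist of three internally disjoint paths of $k$ unit-length edges between two vertices $r$ and $r'$. Let $U$ be the set of interior vertices of these paths.

**Lemma 4.3.** *We have $\tau(U)\ge4k-2$. For every $\varphi\ge2$, there is a random closed walk from $r$ of expected length $3k/\varphi$ that visits each vertex of $U$ with probability $1/\varphi$.*

*Proof.* Consider a closed walk from $r$ that visits $U$. All degrees are even, so the edge multiplicities along any one path have the same parity. Call the path odd or even accordingly.

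An odd path contributes length at least $k$. On an even path, at most one edge is unused, as otherwise some interior vertex would be cut off. Such a path contributes at least $2(k-1)\ge k$. Since $r'$ has even degree, at least one of the three paths is even. The length is thus at least $2(k-1)+2k=4k-2$.

For the second statement, choose each of the three cycles of $\Theta_k$ with probability $1/(2\varphi)$, and stay at $r$ otherwise. Each cycle has length $2k$, and each path lies on two of them. ∎

Copies of $\Theta_k$ glued at $r$ form an unweighted graph of treewidth 2. The gap provided by Lemma 4.1 is
$$\frac{4k-2}{3k/\varphi},$$
which tends to $4\varphi/3$ as $k\to\infty$. This proves Theorem 1.2 for graphs. It also shows that $\rho_f(\mathcal C)\ge4f/3$ for every class $\mathcal C$ containing the graphs $\Theta_k$.

### 4.3 Hardness in the Euclidean Plane

In this subsection, all constants hidden in the $O$-notation are absolute.

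Let $Q$ be an axis-parallel square of large integer side length $L$, and let $o$ be its lower left corner. Let $K$ be the union of those edges of the unit honeycomb lattice that lie in $Q$. Their number $m$ is of order $L^2$. Call a lattice vertex a *junction* if all three of its edges belong to $K$. The number $j$ of junctions satisfies $j\ge\frac23m-O(L)$.

For a finite set $S\subseteq Q$, let $\tau(S)$ be the length of a shortest closed polygon through $S\cup\{o\}$.

**Lemma 4.4.** *There is a finite set $U\subseteq K$, containing no lattice vertex, with $\tau(U)\ge\frac43m-O(L)$.*

*Proof.* It suffices to find such a set with $\tau(U)\ge2j-1$. Suppose there is none. Taking denser and denser subsets of $K$, we obtain closed polygons in $Q$ of length less than $2j-1$.

Parameterize these polygons at constant speed. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a closed Lipschitz curve $\omega$. This curve has length at most $2j-1$, and its image contains $K$.

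Fix a junction $p$, and let $g(t)=\lVert\omega(t)-p\rVert$. Since $g$ is Lipschitz, almost every $s\in(0,1/2)$ has only finitely many preimages, at each of which $g$ has a nonzero derivative. As the curve is closed, the number of these preimages is even. It is at least three, because the circle of radius $s$ around $p$ meets $K$ in three points. Hence it is at least four.

By the coarea formula, $\omega$ has length at least $\int_0^{1/2}4\,ds=2$ inside the open disk of radius $1/2$ around $p$. These disks are pairwise disjoint. So $\omega$ has length at least $2j$, a contradiction. ∎

**Lemma 4.5.** *For every $\varphi\ge2$, the set $U$ has a random subset $\Pi$ that contains each point with probability $1/\varphi$ and satisfies $\mathbb E[\tau(\Pi)]\le m/\varphi+O(L)$.*

*Proof.* The lattice edges have three directions. For a direction $d$, let $K_d$ be the union of the edges of $K$ that are not parallel to $d$. It consists of zigzag paths whose ends are within distance 1 of the boundary of $Q$. There are $O(L)$ such ends.

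Join every end to the boundary by a segment of length at most 1, and add the boundary itself. All points of odd degree now lie on the boundary, and we pair them up along it. The result is connected and Eulerian, and it contains $o$. Thus $\tau(U\cap K_d)$ is at most the length of $K_d$ plus $O(L)$.

Let $\Pi=U\cap K_d$ with probability $1/(2\varphi)$ for each $d$, and let $\Pi=\emptyset$ otherwise. Every edge of $K$ lies in two of the three sets $K_d$, and both claims follow. ∎

*Proof of Theorem 1.2 for the plane.* Move the points of $U$ to distinct rational points of $Q$, so slightly that no value of $\tau$ changes by more than 1. Apply Lemma 4.1 to the gadget $(U,\tau)$. Place the $N$ copies in translates $Q_1,\dots,Q_N$ of $Q$, arranged in a row with unit gaps.

A selection $(S_i)$ yields a closed polygon of length at most $\sum_i\tau(S_i)+O(LN)$. To obtain it, join the corners of the squares by a doubled segment.

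Conversely, let $W$ be a closed polygon, and let $S_i$ be the set of items that it visits in $Q_i$. Take the part of $W$ inside $Q_i$, add the boundary of $Q_i$, and correct the parities along the boundary. If $W$ lies in the interior of $Q_i$, also connect it to the boundary by a doubled segment. This shows that $\tau(S_i)$ is at most the length of $W$ inside $Q_i$ plus $O(L)$. Hence $W$ has length at least $\sum_i\tau(S_i)-O(LN)$.

It is therefore hard to distinguish optimum at most $\big(m/\varphi+O(L)\big)N$ from optimum at least $\big(\frac43m-O(L)\big)N$. Since $m$ is of order $L^2$, the quotient tends to $4\varphi/3$ as $L\to\infty$. ∎

### 4.4 Hardness for Postmen and Paths

We now prove the lower bounds of Theorem 1.4.

**Lemma 4.6.** *For all $f\ge2$ and $\varepsilon>0$, the problem $f$-GroupPostman is UG-hard to approximate within $4f/3-\varepsilon$.*

*Proof.* Let the items be the six edges of $\Theta_2$. Let $\tau(S)$ be the minimum length of an edge multiset that contains $S$ and has only even degrees.

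If all six edges are used, then one of the three paths has even multiplicities, so $\tau(U)\ge4+2+2=8$. Choosing each of the three 4-cycles with probability $1/(2f)$ covers every edge with probability $1/f$, at expected cost $6/f$.

After gluing the copies at $r$, a multiset has only even degrees exactly if its restriction to every copy does. Lemma 4.1 now gives the gap $8/(6/f)=4f/3$. ∎

**Lemma 4.7.** *For every $\varepsilon>0$, the problem 2-GroupPath is UG-hard to approximate within $3-\varepsilon$.*

*Proof.* Take two internally disjoint paths of $k$ unit-length edges between vertices $s'$ and $t'$. The items are their interior vertices, and $\tau(S)$ is the length of a shortest $s'$–$t'$ walk visiting $S$.

In such a walk, one path is odd and the other is even. As in Lemma 4.3, this gives $\tau(U)\ge k+2(k-1)=3k-2$. A uniformly random one of the two paths has length $k$ and covers each item with probability $1/2$.

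Connect the copies in series, and let $s$ and $t$ be the two ends of the chain. The edges that an $s$–$t$ walk uses in one copy form a connected multigraph whose odd vertices are the two ends of that copy. The costs of the copies therefore add up. Lemma 4.1 gives the gap $(3k-2)/k$, which tends to 3. ∎

### 4.5 Hardness for δ Being Part of the Input

The following construction encodes arbitrary groups as balls of a common radius.

**Lemma 4.8.** *Let $G$ be an unweighted graph with a family $\mathcal G$ of at least two groups of arbitrary size. In polynomial time, we can construct an unweighted graph $G'$ and an integer δ with the following properties.*

1. *Every closed walk in $G$ that visits all groups is a δ-tour of $G'$.*
2. *Every δ-tour of $G'$ can be turned in polynomial time into a closed walk in $G$ that visits all groups and is not longer.*

*Proof.* Let $n=|V(G)|$ and $\delta=4n$. For each group $g$, add vertices $a_g$ and $b_g$ joined by a new path of length $n$. Also join $a_g$ to every $v\in g$ by a new path of length $3n$. Let $D_g$ be the set of points added for $g$.

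For (1), note that every point of $G$ is within distance $n$ of the walk. The walk visits a vertex of $g$, so it comes within distance $3n$ of $a_g$. It thus covers all points within distance $n$ of $a_g$, including the entire path to $b_g$. Every other point of $D_g$ is within distance $2n$ of a vertex of $G$, and hence within distance $3n$ of the walk.

For (2), observe that a path from $b_g$ can leave $D_g$ only through a vertex of $g$, at distance exactly δ from $b_g$. So a δ-tour meets $D_g\cup g$ for every group $g$. As there is a second group, the tour is not contained in $D_g$. It therefore visits a vertex of $g$.

Each excursion of the tour into a set $D_g$ starts and ends in $g$. If its two ends coincide, delete it. Otherwise it has length at least $6n$, and we replace it by a shortest path in $G$. Finally, delete all turns inside edges. None of these steps increases the length or loses a visited vertex of $G$. ∎

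*Proof of Theorem 1.5.* Halperin and Krauthgamer [15] proved that, for every $\varepsilon>0$, Group Steiner Tree on trees has no polynomial-time $\log^{2-\varepsilon}n$-approximation unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\operatorname{polylog}n})$. Here $n$ is the input size.

We may assume unit edge lengths at the loss of a factor 3. Indeed, suppose that the optimum is positive, and guess the length $\lambda$ of the longest edge of an optimal solution. Delete all longer edges and keep the component of the root. Replace each remaining edge $e$ by a path with $\lceil c_en/\lambda\rceil+1$ edges. In units of $\lambda/n$, no solution becomes cheaper, and the optimum grows by at most $2\lambda$.

In a tree, a shortest closed walk through a vertex set is twice as long as the smallest subtree containing that set. Add the root as a singleton group and apply Lemma 4.8. The input size grows only polynomially, so the theorem follows. ∎

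## 5 Matching Algorithms

### 5.1 Threshold Rounding and the Four-Thirds Conjecture

We recall the algorithm behind Theorem 1.1. Solve the linear program
$$\min\ c(x)\quad\text{subject to}\quad x(\partial S)\ge2y_v\ \ (v\in S,\ r\notin S),\qquad \sum_{v\in g}y_v\ge1\ \ (g\in\mathcal G),\qquad x,y\ge0.$$
This takes polynomial time, because the cut constraints can be separated by minimum cut computations. The program is a relaxation, so its value is at most the optimum $\mathsf{OPT}$.

The set $U=\{r\}\cup\{v:y_v\ge1/f\}$ meets every group, and $fx$ is feasible for $U$. By Proposition 2.3, $\operatorname{tsp}(U)\le\gamma f\cdot\mathsf{OPT}$. Running the appropriate scheme from Proposition 2.5 on $U$ gives the following.

**Lemma 5.1.** *In planar graphs and in the Euclidean plane, $f$-GroupTour admits a $(\gamma f+\varepsilon)$-approximation algorithm for every $\varepsilon>0$.*

Together with Theorem 1.2, this proves part 3 of Theorem 1.3. The same reasoning bounds $\rho_f$.

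**Lemma 5.2.** *Every class $\mathcal C$ satisfies $\rho_f(\mathcal C)\le\gamma f$. For the class of graphs of treewidth at most 2, we have $\rho_f=4f/3$.*

*Proof.* Let $U$ and $W$ be as in the definition of $\rho_f$. Let $z_e$ be $f$ times the expected multiplicity of $e$ in $W$.

Consider a set $S$ that contains a vertex of $U$ but not $r$. With probability at least $1/f$, the walk $W$ enters $S$ and thus crosses $\partial S$ at least twice. So $z$ is feasible for $U$. Proposition 2.3 gives the first statement.

Now let the graph have treewidth at most 2. It is a subgraph of a 2-connected series-parallel graph, and we extend $z$ by zero to the additional edges. Lowering all values above 2 to 2 preserves feasibility. Replace each edge $e$ by two parallel copies of value $z_e/2$.

By Proposition 2.4, there is a 2-edge-connected multigraph $H$ on the original edges that contains $U$ and has length at most $c(z)$. We correct its parities by the well-known argument for the bound of Monma, Munson, and Pulleyblank [21].

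Every cut of $H$ with an odd number of edges has at least three edges. Proposition 2.2, applied to the constant vector $1/3$ on $H$, thus yields an $\operatorname{odd}(H)$-join of length at most $c(H)/3$. Adding it to $H$ shows that
$$\operatorname{tsp}(U)\le\tfrac43\,c(z)=\tfrac{4f}{3}\,\mathbb E[c(W)].$$
The matching lower bound is Lemma 4.3. ∎

### 5.2 An Optimal Algorithm for Planar Graphs

We use the multiplicative weights method in the following form [2]. Suppose that there are $m$ payoff functions $h_i$. Suppose also that, for every probability vector $\pi$, an oracle returns an object $W$ with $\sum_i\pi_ih_i(W)\ge-2\eta$ and $|h_i(W)|\le\Lambda$ for all $i$. Then $O(\Lambda^2\eta^{-2}\log m)$ oracle calls produce a distribution with $\mathbb E[h_i(W)]\ge-3\eta$ for every $i$.

**Lemma 5.3.** *For every class $\mathcal C$ of planar graphs and every $\varepsilon>0$, the problem $f$-GroupTour on $\mathcal C$ admits a $(\rho_f(\mathcal C)+\varepsilon)$-approximation algorithm.*

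*Proof.* Instances with $\mathsf{OPT}=0$ are easy to recognize and solve. Let $W^*$ be an optimal walk, and let $\eta>0$ be small. By trying polynomially many values and keeping the best feasible output, we may assume that we know a number $B$ with $\mathsf{OPT}\le B\le(1+\eta)\mathsf{OPT}$.

For a closed walk $W$ from $r$, define the payoffs
$$h_0(W)=1-\frac{c(W)}{B},\qquad h_g(W)=|g\cap V(W)|-1\quad(g\in\mathcal G).$$
All payoffs of $W^*$ are nonnegative.

Given a probability vector $\pi$ on $\{0\}\cup\mathcal G$, consider the objective
$$\Phi(W)=(\pi_0+\eta)\frac{c(W)}{B}+\sum_{g\in\mathcal G}\pi_g\,|g\setminus V(W)|.$$
Minimizing $\Phi$ is an instance of prize-collecting TSP, and $\Phi(W^*)\le f+2$. By Proposition 2.5, we can find a walk $W$ with $\Phi(W)\le\Phi(W^*)+\eta$.

The expression $\Phi(W)+\sum_i\pi_ih_i(W)-\eta\,c(W)/B$ does not depend on $W$. Consequently,
$$\sum_i\pi_ih_i(W)\ \ge\ \sum_i\pi_ih_i(W^*)-\eta-\eta\,\frac{c(W^*)}{B}\ \ge\ -2\eta.$$
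Moreover, $\eta\,c(W)/B\le\Phi(W)\le f+3$. So all payoffs of $W$ have absolute value at most $(f+3)/\eta$, and we have the required oracle.

Put $\theta=3\eta$. In polynomial time, we obtain an explicit distribution of closed walks from $r$ with
$$\mathbb E[c(W)]\le(1+\theta)B\qquad\text{and}\qquad\sum_{v\in g}\Pr[v\in V(W)]\ge1-\theta\quad\text{for all }g\in\mathcal G.$$

Let $U$ be the set of vertices that are visited with probability at least $(1-\theta)/f$. It contains $r$ and meets every group. We output a closed walk through $U$ of length at most $(1+\eta)\operatorname{tsp}(U)$.

To bound $\operatorname{tsp}(U)$, consider the random walk that is a shortest closed walk through $U$ with probability $\theta$, and a sample of $W$ otherwise. Since $f\ge2$, it visits each vertex of $U$ with probability at least
$$\theta+\frac{(1-\theta)^2}{f}\ge\frac1f.$$
Writing $\rho=\rho_f(\mathcal C)$, the definition of $\rho$ gives
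$$\operatorname{tsp}(U)\le\rho\,\big((1+\theta)B+\theta\operatorname{tsp}(U)\big).$$

By Lemma 5.2, $\rho\le3f/2$. For small $\eta$, we can therefore rearrange and obtain the approximation ratio
$$\rho\cdot\frac{(1+\eta)^2(1+\theta)}{1-\rho\theta}.$$
This tends to $\rho$ as $\eta\to0$. ∎

*Proof of Theorem 1.3, parts 1 and 2.* Both the planar graphs and the graphs of treewidth at most 2 are classes of planar graphs that are closed under gluing at a vertex. By Corollary 4.2 and Lemma 5.3, the threshold on either class is its value of $\rho_f$. The stated bounds on this value follow from Lemmas 4.3 and 5.2. ∎

### 5.3 Optimal Algorithms for Postmen and Paths

**Lemma 5.4.** *For every $f\ge2$, the problem $f$-GroupPostman admits a $4f/3$-approximation algorithm.*

*Proof.* Minimize $c(x)$ subject to
$$0\le y_e\le x_e,\qquad x(\partial S)\ge2y_e\ \ (e\in\partial S),\qquad\sum_{e\in g}y_e\ge1\ \ (g\in\mathcal G).$$
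A multiset with only even degrees that contains $e$ crosses every cut through $e$ at least twice. The program is thus a relaxation, and it can be solved by minimum cut separation.

Let $R=\{e:y_e\ge1/f\}$ and $z=fx$. We output $R$ together with a shortest $\operatorname{odd}(R)$-join. This is a feasible solution.

Let $\chi^R$ be the incidence vector of $R$, and put $p=\frac43z-\chi^R$. This vector is nonnegative, as $z_e\ge1$ for $e\in R$.

Suppose that $|S\cap\operatorname{odd}(R)|$ is odd. Then $i=|R\cap\partial S|$ is odd, and the constraints give $z(\partial S)\ge\max\{2,i\}$. Hence
$$p(\partial S)\ge\tfrac43\max\{2,i\}-i\ge1.$$
By Proposition 2.2, the output has length at most $c(R)+c(p)=\frac{4f}{3}c(x)$. ∎

**Lemma 5.5.** *The problem 2-GroupPath admits a 3-approximation algorithm.*

*Proof.* Minimize $c(x)$ over $x,y\ge0$ subject to the following constraints:

- $x(\partial S)\ge1$ whenever $S$ separates $s$ from $t$;
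- $x(\partial S)\ge2y_v$ whenever $v\in S$ and $s,t\notin S$;
- $\sum_{v\in g}y_v\ge1$ for all $g\in\mathcal G$.

The set $U=\{s,t\}\cup\{v:y_v\ge1/2\}$ meets every group, and $2x$ is feasible for $U$. By Proposition 2.3, a minimum spanning tree of the metric on $U$ has length at most $2c(x)$.

Let $T\subseteq U$ be the set of vertices whose degree in this tree has the wrong parity for an $s$–$t$ walk. Every cut that separates $U$ has $x$-value at least 1. By Proposition 2.2, there is a $T$-join of length at most $c(x)$. The tree and the join together form an $s$–$t$ walk through $U$ of length at most $3c(x)$. ∎

Lemmas 4.6, 4.7, 5.4, and 5.5 prove Theorem 1.4.
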